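# A continuity theorem for quantum random walks, and the classification of their limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach one bounded operator, the cogenerator, to each quantum random walk and to each strongly continuous contraction cocycle on Fock space. We prove that walks converge strongly to a unitary cocycle, uniformly on compact time intervals, if and only if their cogenerators converge in the weak operator topology. This replaces the continuum of core conditions in the theorem of Bouten and van Handel. We also give a necessary and sufficient condition for a limit to exist, and we determine all possible limits. The cogenerator is a bijection from the set of all strongly continuous contraction cocycles onto an explicit set of contractions, and we identify those that come from unitary cocycles. This is a quantum stochastic Stone theorem with no regularity hypothesis.

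## 1. Setting and previous results

Hilbert spaces are complex and separable. Fix an initial space $\mathfrak h$ and a multiplicity space $\mathsf k$. Put $\hat{\mathsf k}=\mathbb C\oplus\mathsf k$, so that $\mathfrak h\otimes\hat{\mathsf k}=\mathfrak h\oplus(\mathfrak h\otimes\mathsf k)$.

Let $\mathcal F_I$ be the symmetric Fock space over $L^2(I;\mathsf k)$, and let $\mathcal F=\mathcal F_{\mathbb R_+}$. We write $e(\phi)$ for exponential vectors and $\sigma_s$ for the right shift on $B(\mathfrak h\otimes\mathcal F)$. For a vector $\eta$, let $E_\eta\xi=\xi\otimes\eta$ and $E^\eta=E_\eta^*$. For $c\in\mathsf k$, let $c_I=c1_I$.

A **cocycle** is a strongly continuous family of contractions $U_t\in B(\mathfrak h\otimes\mathcal F_{[0,t)})\otimes 1$ with $U_0=1$ and $U_{s+t}=U_s\sigma_s(U_t)$. Its associated semigroups are
$$P^{cd}_t=E^{e(c_{[0,t)})}\,U_t\,E_{e(d_{[0,t)})}\qquad(c,d\in\mathsf k).$$

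A **walk** with step $h>0$ is given by a contraction $R$ on $\mathfrak h\otimes\mathcal F_{[0,h)}$, through
$$W_t=R\,\sigma_h(R)\cdots\sigma_{(m-1)h}(R),\qquad m=\lfloor t/h\rfloor .$$

### Known convergence theorems

For limits with bounded coefficients, convergence theorems are due to Lindsay–Parthasarathy [LP], Attal–Pautrat [AP] and, in a general form with arbitrary multiplicity, Belton–Gnacik–Lindsay [BGL].

For unbounded coefficients, the best result I know is that of Bouten and van Handel [BvH, Theorem 1 and Remark 4]. They take $\dim\mathsf k<\infty$, unitary walks, and a *given* unitary cocycle $U$. They show that $W^{n*}_t\to U_t^*$ strongly and locally uniformly if and only if, for *every* pair $(c,d)$, suitable discrete generators converge in the graph sense on a core for the generator of $P^{cd}$. For nonunitary $U$ they note that this condition implies weak convergence.

Bouten and Gough [BG] recently extended this criterion to feedback networks. A continuous-time version is in [BHS]; see also [LW2].

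### Known classifications of cocycles

Cocycles with norm-continuous $P^{00}$ solve Hudson–Parthasarathy equations with bounded coefficients (see [HL] and [BGL, Theorem 1.2]). Journé [Jo] showed that a general cocycle need not solve such an equation.

Infinitesimal descriptions are known for weakly differentiable cocycles [AJL, Fa]. They are also known when $P^{00}$ is holomorphic, by work of Lindsay and Sinha described in [Li]. For general cocycles, Lindsay and Wills [LW1] characterise the possible families $(P^{cd})$ by an infinite system of matrix inequalities. I know of no earlier parametrisation of all cocycles by an explicit class of single operators.

## 2. Results

### 2.1 Cogenerators

For a contraction $V$ on $\mathfrak h\otimes\hat{\mathsf k}$, write
$$V=\begin{pmatrix}A-1&B\\ C&D\end{pmatrix},\qquad Q=\begin{pmatrix}A&B\\ C&D\end{pmatrix}.$$
Then $\|Q\|\le2$. Contractivity of $V$ says that
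$$\|x\|^2+\|y\|^2\le 2\operatorname{Re}\langle x,g\rangle+\|u\|^2\qquad\text{whenever }(x,y)=Q(g,u).\tag{1}$$
In particular $A$ is accretive, so it is injective exactly when it has dense range. In that case we call $V$ **admissible**.

An admissible $V$ defines a closed operator $S$, its **generator**, by $S(x,u)=(\frac x2-g,\,y)$ for $(x,y)=Q(g,u)$. Equivalently,
$$S(x,u)=(z,y)\iff V(\tfrac x2-z,\,u)=(\tfrac x2+z,\,y).\tag{2}$$
A subspace of $\operatorname{Dom}S$ is a core exactly when the corresponding vectors $(\frac x2-z,u)$ are dense. In terms of $S$, inequality (1) reads
$$2\operatorname{Re}\langle x,z\rangle+\|y\|^2\le\|u\|^2.\tag{3}$$
Equality holds on all of $\operatorname{Dom}S$ exactly when $V$ is isometric.

Let $\mathbb B=\{c\in\mathsf k:\|c\|<\frac12\}$. For $c,d\in\mathbb B$, put $\Theta_{cd}(x,y)=(E^cy,\,x\otimes d)$ and
$$Z^{cd}(V)=\text{the upper left corner of }(1-Q\Theta_{cd})^{-1}Q.\tag{4}$$
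Thus $Z^{cd}(V)f=x$, where $(x,y)$ is the unique solution of
$$(x,y)=Q(f+E^cy,\ x\otimes d).\tag{5}$$

Now consider a walk. Let $J_h:\hat{\mathsf k}\to\mathcal F_{[0,h)}$ be the isometry $(\lambda,c)\mapsto\lambda\oplus h^{-1/2}c_{[0,h)}\oplus0\oplus\cdots$, and write
$$G=J_h^*RJ_h=\begin{pmatrix}1+hK&\sqrt h\,L\\ \sqrt h\,M&N\end{pmatrix},\qquad S=\begin{pmatrix}K&L\\ M&N\end{pmatrix}.$$
The **cogenerator of the walk** is the operator $V$ related to this $S$ by (2). Explicitly,
$$A=(\tfrac12-K)^{-1},\qquad B=AL,\qquad C=MA,\qquad D=N+MAL.\tag{6}$$
Since $G(x,\sqrt h\,u)=(x+hz,\sqrt h\,y)$ and $\|G\|\le1$, inequality (3) holds. So $V$ is an admissible contraction.

### 2.2 Classification

**Theorem A.** *The relation*
$$\int_0^\infty e^{-t/2}P^{cd}_t\,dt=Z^{cd}(V)\qquad(c,d\in\mathbb B)\tag{7}$$
*defines a bijection between cocycles $U$ and admissible contractions $V$ on $\mathfrak h\otimes\hat{\mathsf k}$.*

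*The cocycle is isometric if and only if $V$ is isometric and*
$$0\le X\in B(\mathfrak h),\quad A^*X+XA=C^*(X\otimes1)C\quad\Longrightarrow\quad X=0.\tag{N}$$
*It is unitary if and only if $V$ is unitary and both $V$ and $V^*$ satisfy* (N).

We call $V$ the cogenerator of $U$, and $S$ the generator of $U$.

### 2.3 Convergence

We allow the walks to have a larger initial space $\mathfrak H\supseteq\mathfrak h$, as in adiabatic elimination. Convergence of operators is then tested on the spaces built from $\mathfrak h$:

- *Strong* convergence means that $T_n\xi$ converges for each $\xi$ in the smaller domain, with limit in the smaller target space.
- *Weak* convergence means convergence of matrix elements between vectors of the smaller spaces.

For $\mathfrak H=\mathfrak h$ these are the usual notions.

We write $W^n\to U$ if
$$\|E^\eta(W^n_t-U_t)\psi\|\to0\qquad(t\ge0,\ \eta\in\mathcal F,\ \psi\in\mathfrak h\otimes\mathcal F).$$
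This lies between weak and strong operator convergence. All three coincide when $U$ is isometric, because contractions that converge weakly to an isometry converge strongly.

**Theorem B.** *Let $W^n$ be walks on $\mathfrak H$ with steps $h_n\to0$, cogenerators $V_n$ and generators $S_n$.*

1. *There is a cocycle $U$ on $\mathfrak h$ with $W^n\to U$ if and only if the sequences*
$$A_n,\qquad B_n,\qquad A_nE^cC_n,\qquad A_nE^cD_n\qquad(c\in\mathsf k)\tag{8}$$
*converge strongly and $\lim A_n$ has dense range in $\mathfrak h$. The convergence $W^n\to U$ is then locally uniform in $t$, and the cogenerator of $U$ is the weak limit of $V_n$. In particular, this applies whenever $V_n$ converges strongly to an admissible contraction.*

2. *Let $U$ be an isometric cocycle on $\mathfrak h$, with cogenerator $V$ and generator $S$. The following are equivalent.*
   - (a) *$V_n\to V$ weakly.*
   - (b) *$V_n\to V$ strongly.*
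   - (c) *For each $\xi$ in some core of $S$, there are $\xi_n\to\xi$ with $S_n\xi_n\to S\xi$.*
   - (d) *$W^n_t\to U_t$ weakly for every $t$.*
   - (e) *$\sup_{t\le T}\|(W^n_t-U_t)\psi\|\to0$ for all $T<\infty$ and $\psi\in\mathfrak h\otimes\mathcal F$.*

   *If $U$ is unitary, they are also equivalent to*
   - (f) *$\sup_{t\le T}\|(W^{n*}_t-U^*_t)\psi\|\to0$ for all $T<\infty$ and $\psi\in\mathfrak h\otimes\mathcal F$.*

3. *Every cocycle is a limit of walks whose step acts nontrivially only on $\mathfrak h\otimes J_h\hat{\mathsf k}$. These walks can be chosen with $\|V_h-V\|\le h/2$, and unitary if the cocycle is unitary.*

4. *Parts 1 and 2 also hold when the $W^n$ are cocycles on $\mathfrak H$. In particular, $U\mapsto V$ is a homeomorphism from the isometric cocycles, with locally uniform strong convergence, onto its image with the weak operator topology.*

Condition (f) is the conclusion of [BvH, Theorem 1]. Theorem B improves that theorem in four ways.

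- Weak convergence of one sequence of contractions replaces graph convergence for all pairs $(c,d)$.
- The limit is constructed instead of assumed, under a condition that is also necessary.
- Infinite multiplicity, contractive walks, nonunitary limits and reduction of the initial space are all covered.
- For a Hudson–Parthasarathy limit, a core is needed only for the vacuum semigroup $P^{00}$ (Section 6.1).

**Sources of ideas.** For $\mathsf k=0$, $V$ is the Sz.-Nagy–Foias cogenerator, up to normalisation. Formula (2) is the Cayley transform of passive linear systems theory [AN, St]. Combining the semigroup decomposition with the Trotter–Kato theorem comes from [LW1, LW2, BvH]; see also [BGL]. Condition (N) is the usual non-explosion criterion for minimal quantum dynamical semigroups [CF], written with bounded operators. Fagnola [Fa] and Mohari [Mo] related it to isometry for solutions of stochastic equations.

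## 3. Preliminaries

### 3.1 Quoted facts

Step functions are right-continuous and compactly supported. The vectors $e(\phi)$, for $\mathbb B$-valued step functions $\phi$, are total in $\mathcal F$, because $\zeta\mapsto e(\zeta\phi)$ is entire.

**Cocycles** ([LW1, §1], [BGL, §1]). Each $P^{cd}$ is a $C_0$-semigroup with $\|P_t^{cd}\|\le e^{t(\|c\|^2+\|d\|^2)/2}$. Let $0=t_0<\dots<t_{r+1}=t$, and let step functions $\phi,\gamma$ take the values $c_j,d_j$ on $[t_j,t_{j+1})$. Then
$$E^{e(\phi)}U_tE_{e(\gamma)}=P^{c_0d_0}_{t_1-t_0}\cdots P^{c_rd_r}_{t_{r+1}-t_r}\,\exp\int_t^\infty\langle\phi,\gamma\rangle .\tag{9}$$
In the definition of a cocycle, weak continuity at $0$ implies strong continuity [LW1, Lemma 1.2].

Conversely, suppose a family of contractions satisfies (9) for all $\mathbb B$-valued step functions, with $C_0$-semigroups $P^{cd}$. Then it is a cocycle: adaptedness, the cocycle identity and weak continuity are read off from (9) on a total set.

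Finally, the time reversal of $U_t^*$ on $[0,t)$ is a cocycle, the *dual* of $U$. Its associated semigroups are $(P^{dc}_t)^*$.

**Trotter–Kato theorem.** Let $h_n\to0$, and let $\Pi_n=1+h_n\Gamma_n\in B(\mathfrak H)$ satisfy $\|\Pi_n\|\le1+h_n/4$. Let $P_t=e^{t\Gamma}$ be a $C_0$-semigroup on $\mathfrak h$ with $\|P_t\|\le e^{t/4}$. The following are equivalent:

- $(\frac12-\Gamma_n)^{-1}\to(\frac12-\Gamma)^{-1}$ strongly;
- $\Pi_n^{\lfloor t/h_n\rfloor}\to P_t$ strongly for each $t$;
- the same convergence holds locally uniformly in $t$.

This is [EK, Theorem 1.6.5] applied to $\Pi_n/(1+h_n/4)$. The graph convergence used there is equivalent to resolvent convergence, since the resolvents have norm at most $4$. The version for semigroups with $\|e^{t\Gamma_n}\|\le e^{t/4}$ is [EK, Theorem 1.6.1].

### 3.2 Two lemmas on contractions

**Lemma 1.** *Let $V$ be admissible and $c,d\in\mathbb B$. On $\{x:(x,x\otimes d)\in\operatorname{Dom}S\}$ define*
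$$\Gamma^{cd}x=z+E^cy,\qquad\text{where }(z,y)=S(x,x\otimes d).\tag{10}$$
*Then $\Gamma^{cd}$ generates a $C_0$-semigroup bounded by $e^{t/4}$, and $(\frac12-\Gamma^{cd})^{-1}=Z^{cd}(V)$.*

*Proof.* Equation (5) says that $S(x,x\otimes d)=(\frac x2-f-E^cy,\ y)$. It has a unique solution for each $f$, so $\frac12-\Gamma^{cd}$ is bijective with inverse $Z^{cd}(V)$.

The domain of $\Gamma^{cd}$ is $(1-BE_d)^{-1}\operatorname{Ran}A$, which is dense. By (3),
$$2\operatorname{Re}\langle x,\Gamma^{cd}x\rangle\le\|d\|^2\|x\|^2-\|y\|^2+2\|c\|\|x\|\|y\|\le(\|c\|^2+\|d\|^2)\|x\|^2\le\tfrac12\|x\|^2 .$$
Apply the Lumer–Phillips theorem to $\Gamma^{cd}-\frac14$. ∎

The next lemma recovers a single contraction from a convergent family of resolvents.

**Lemma 2.** *For contractions $V_n$ on $\mathfrak H\otimes\hat{\mathsf k}$, the following are equivalent.*

- (i) *$Z^{cd}(V_n)$ converges strongly for all $c,d\in\mathbb B$, and $\lim Z^{00}(V_n)$ has dense range in $\mathfrak h$.*
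- (ii) *The sequences (8) converge strongly, and $\lim A_n$ has dense range in $\mathfrak h$.*

*In that case $V_n$ converges weakly to an admissible $V$, and $Z^{cd}(V_n)\to Z^{cd}(V)$ strongly. Moreover, an admissible $V$ is determined by the operators $Z^{cd}(V)$.*

*Proof.* **Step 1: (i) implies (ii).** Fix $c,d\in\mathbb B$. The functions $(\zeta,\zeta')\mapsto Z^{\bar\zeta c,\zeta'd}(V_n)$ are holomorphic near the closed unit bidisc, and bounded on it uniformly in $n$. By the Neumann series in (4), the coefficients of $1,\zeta,\zeta',\zeta\zeta'$ are
$$A_n,\qquad A_nE^cC_n,\qquad B_nE_dA_n,\qquad A_nE^cD_nE_dA_n+B_nE_dA_nE^cC_n.\tag{11}$$
Under (i) they converge strongly, by Cauchy's formula and dominated convergence.

If $T_n$ is bounded and $T_nA_n$ converges strongly, then $T_n$ converges on the range of $\lim A_n$, and hence on $\mathfrak h$. Apply this first to $T_n=B_nE_d$ and then to $T_n=A_nE^cD_nE_d$. The vectors $v\otimes d$ are total in $\mathfrak h\otimes\mathsf k$, so (ii) follows.

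For a single admissible $V$, the coefficients (11) determine $A,C,B,D$ in turn, since $A$ is injective with dense range. This proves the last assertion of the lemma.

**Step 2: identification of the limits.** Assume (ii). Take any subsequence along which $V_n$ converges weakly, say to the contraction $V$ on $\mathfrak h\otimes\hat{\mathsf k}$. Then $A_n\to A$ and $B_n\to B$ strongly, so $V$ is admissible.

Fix $(g,u)\in\mathfrak h\otimes\hat{\mathsf k}$, and put
$$w_n=E^c(C_ng+D_nu),\qquad w=E^c(Cg+Du),\qquad a=\lim A_nw_n\in\mathfrak h.$$
We show that $a=Aw$ by Minty's monotonicity argument. For $v\in\mathfrak h$, accretivity gives
$$0\le\operatorname{Re}\langle w_n-v,\,A_nw_n-A_nv\rangle\longrightarrow\operatorname{Re}\langle w-v,\,a-Av\rangle .$$
Take $v=w-\varepsilon v'$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. This gives $\operatorname{Re}\langle v',a-Aw\rangle\ge0$ for all $v'\in\mathfrak h$, so $a=Aw$.

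Thus the limits of (8) are $A$, $B$, $AE^cC$ and $AE^cD$. These determine $V$, so the whole sequence converges weakly to $V$.

**Step 3: (ii) implies (i).** Given $f\in\mathfrak h$, let $(x,y)$ solve (5) for $V$. Set
$$(x_n,y_n)=Q_n(f+E^cy,\ x\otimes d),\qquad r_n=E^c(y-y_n).$$
By Step 2, $x_n\to x$ and $A_nr_n\to0$. Since $r_n$ is bounded, (1) gives
$$\|Q_n(r_n,0)\|^2\le2\operatorname{Re}\langle A_nr_n,r_n\rangle\to0 .$$
Therefore
$$(1-Q_n\Theta_{cd})(x_n,y_n)=Q_n\big(f+r_n,\ (x-x_n)\otimes d\big)=Q_n(f,0)+o(1).$$
The inverses $(1-Q_n\Theta_{cd})^{-1}$ are uniformly bounded. Hence $Z^{cd}(V_n)f=x_n+o(1)\to x=Z^{cd}(V)f$. ∎

### 3.3 Two lemmas on walks

**Lemma 3.** *Let $W^n$ be walks on $\mathfrak H$ with $h_n\to0$.*

- (i) *If $W^n\to U$ for a cocycle $U$ on $\mathfrak h$, then $Z^{cd}(V_n)\to\int_0^\infty e^{-t/2}P_t^{cd}\,dt$ strongly for $c,d\in\mathbb B$.*
- (ii) *Suppose $V$ is admissible and $Z^{cd}(V_n)\to Z^{cd}(V)$ strongly for $c,d\in\mathbb B$. Then there is a cocycle $U$ satisfying (7), and $E^\eta W^n_{t_n}\psi\to E^\eta U_t\psi$ whenever $t_n\to t$, $\eta\in\mathcal F$ and $\psi\in\mathfrak h\otimes\mathcal F$.*

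*Proof.* Write $h=h_n$ and $\theta_n(c)=J_h(1,\sqrt h\,c)$. Then
$$\Pi^{cd}_n:=E^{\theta_n(c)}R_nE_{\theta_n(d)}=1+h\Gamma^{cd}_n,$$
where $\Gamma_n^{cd}$ is given by (10) for $V_n$. For $c,d\in\mathbb B$ we have $\|\Pi_n^{cd}\|\le\|\theta_n(c)\|\|\theta_n(d)\|\le1+h/4$. By Lemma 1, $(\frac12-\Gamma_n^{cd})^{-1}=Z^{cd}(V_n)$.

For a step function $\phi$, let $e_n(\phi)=\bigotimes_{j\ge0}\theta_n(\phi(jh))$, with the $j$th factor placed in $\mathcal F_{[jh,(j+1)h)}$. This vector is an orthogonal projection of $e(\phi_n)$, where $\phi_n(s)=\phi(h\lfloor s/h\rfloor)$. We have $\phi_n\to\phi$ in $L^2$, and
$$\|e_n(\phi)\|^2=\prod_j(1+h\|\phi(jh)\|^2)\to\|e(\phi)\|^2.$$
Hence $e_n(\phi)\to e(\phi)$. With $m=\lfloor t/h\rfloor$, the definition of a walk gives
$$E^{e_n(\phi)}W^n_tE_{e_n(\gamma)}=\prod^{\longrightarrow}_{0\le j<m}\Pi_n^{\phi(jh),\gamma(jh)}\ \prod_{j\ge m}\big(1+h\langle\phi(jh),\gamma(jh)\rangle\big).\tag{12}$$

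(i) Take $\phi=c_{[0,t)}$ and $\gamma=d_{[0,t)}$. The left side of (12) tends strongly to $P^{cd}_t$. The right side is $(\Pi^{cd}_n)^m$ times a scalar $1+O(h)$. Apply the Trotter–Kato theorem.

(ii) Let $P^{cd}$ be the semigroups that Lemma 1 provides for $V$. Take $\mathbb B$-valued $\phi,\gamma$, and replace $t$ by $t_n$ in (12). The first product splits into a fixed number of powers, one for each interval on which $(\phi,\gamma)$ is constant. Each exponent, multiplied by $h$, tends to the length of the part of that interval lying in $[0,t)$. By the locally uniform Trotter–Kato theorem, (12) converges strongly to the right side of (9).

Since $\|W^n_{t_n}\|\le1$, totality shows that $E^\eta W^n_{t_n}\psi\to E^\eta U_t\psi$ for all $\eta$ and $\psi$, where the $U_t$ are contractions satisfying (9). So $U$ is a cocycle, and it satisfies (7). ∎

**Lemma 4.** *Let $V$ be admissible and $0<h<4$. The midpoint rule*
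$$G_h\big(x-\tfrac h2z,\ \sqrt h\,u\big)=\big(x+\tfrac h2z,\ \sqrt h\,y\big),\qquad (z,y)=S(x,u),$$
*defines a contraction on $\mathfrak h\otimes\hat{\mathsf k}$, which is unitary if $V$ is. The walk with $R=J_hG_hJ_h^*+(1-J_hJ_h^*)$ has a cogenerator $V_h$ with $\|V_h-V\|\le h/2$.*

*Proof.* The squared norm of the output minus that of the input is
$$h\big(2\operatorname{Re}\langle x,z\rangle+\|y\|^2-\|u\|^2\big).$$
By (3), $G_h$ is well defined and contractive, and it is isometric if $V$ is.

Put $g=\frac x2-z$ and $g'=\frac x2+z$. The pair $(g,u)$ is arbitrary, and
$$x-\tfrac h2z=\big((1-\tfrac h4)A+\tfrac h2\big)g+(1-\tfrac h4)Bu .$$
The operator acting on $g$ is invertible because $A$ is accretive. So $G_h$ is everywhere defined.

If $V$ is unitary, then $(g',y)$ is arbitrary and $x=g+g'=A^*g'+C^*y$. The same argument, applied to $x+\frac h2z=(1-\frac h4)x+\frac h2g'$, shows that $G_h$ is onto.

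The generator of the walk satisfies $S_h(x-\frac h2z,u)=(z,y)$. By (2), $V_h(g-\frac h4z,u)=(g'-\frac h4z,y)$, so
$$(V_h-V)(g,u)=\tfrac h4(V_h-1)(z,0).$$
Since $\|z\|=\frac12\|g'-g\|\le\|(g,u)\|$, the estimate follows. ∎

## 4. Proof of Theorem A

### 4.1 The bijection

Let $V$ be admissible. The walks of Lemma 4 have $V_h\to V$ in norm, so $Z^{cd}(V_h)\to Z^{cd}(V)$. Lemma 3(ii) gives a cocycle satisfying (7). It is unique, by uniqueness of Laplace transforms and (9).

Conversely, let $U$ be a cocycle. The walks with $h_n=1/n$ and $R_n=U_{1/n}$ satisfy $W^n_t=U_{\lfloor nt\rfloor/n}\to U_t$ strongly. By Lemma 3(i), $Z^{cd}(V_n)$ converges strongly to the left side of (7). For $c=d=0$ this is a resolvent of the generator of a $C_0$-semigroup, so it has dense range. Lemma 2 now gives an admissible $V$ satisfying (7), and shows that it is unique.

It follows that $P^{cd}$ has the generator (10) for $c,d\in\mathbb B$.

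### 4.2 An Itô formula for arbitrary cocycles

Fix $d\in\mathbb B$, and put $Y_t=U_tE_{e(d_{[0,t)})}$. This is a strongly continuous family of maps from $\mathfrak h$ into $\mathfrak h\otimes\mathcal F_{[0,t)}\subset\mathfrak h\otimes\mathcal F$, with $\|Y_t\|^2\le e^{t\|d\|^2}$. Let $p_m$ be the projection onto vectors with at least $m$ particles, so that $p_m=1$ for $m\le0$.

**Lemma 5.** *If $S(x,x\otimes d)=(z,y)$ and $m\ge0$, then*
$$\frac{d}{dt}\|p_mY_tx\|^2=2\operatorname{Re}\langle p_mY_tx,Y_tz\rangle+\|(p_{m-1}Y_t\otimes1_{\mathsf k})y\|^2.\tag{13}$$

*Proof.* The function $\xi_s=(Y_s\otimes1)y\in\mathfrak h\otimes\mathcal F_{[0,s)}\otimes\mathsf k$ is continuous. We recall the construction of its Itô integral.

For a partition $(s_j)$ of $[0,t]$, send the last tensor factor $a\in\mathsf k$ of $\xi_{s_j}$ to the one-particle vector $a_{[s_j,s_{j+1})}\in\mathcal F_{[s_j,s_{j+1})}$, and sum over $j$. The $j$th term is orthogonal to $\mathfrak h\otimes\mathcal F_{[0,s_j)}$ and has squared norm $(s_{j+1}-s_j)\|\xi_{s_j}\|^2$. So the sums converge as the mesh tends to zero. Each term adds exactly one particle, and the limit $I_t$ satisfies, for $t<t'$,
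$$I_{t'}-I_t\perp\mathfrak h\otimes\mathcal F_{[0,t)},\qquad\|p_m(I_{t'}-I_t)\|^2=\int_t^{t'}\|(p_{m-1}\otimes1)\xi_s\|^2ds,$$
$$E^{e(\phi)}I_t=\int_0^tE^{e(\phi)}Y_sE^{\phi(s)}y\,ds .$$

Let $\phi$ be a $\mathbb B$-valued step function. By (9) and (10), $t\mapsto E^{e(\phi)}Y_tx$ is continuous and piecewise $C^1$, with derivative $E^{e(\phi)}Y_t(z+E^{\phi(t)}y)$. By totality,
$$Y_tx=x\otimes e(0)+\int_0^tY_sz\,ds+I_t .$$
Consequently
$$Y_{t+\varepsilon}x=Y_tx+\varepsilon Y_tz+(I_{t+\varepsilon}-I_t)+o(\varepsilon).$$
Apply $p_m$ and expand the squared norm. This gives (13) for the right derivative. Both $\|p_mY_tx\|^2$ and the right side of (13) are continuous, so (13) holds. ∎

We need one more identity. For $X\in B(\mathfrak h)$ and $g\in\mathfrak h$,
$$\langle Ag,XAg\rangle=\int_0^\infty e^{-t}\big\langle P^{00}_tg,\,(A^*X+XA)P_t^{00}g\big\rangle\,dt.\tag{14}$$
It follows from $\frac d{dt}\big(e^{-t/2}AP_t^{00}g\big)=-e^{-t/2}P^{00}_tg$. Since $A$ has dense range, (14) shows that $A^*X+XA\ge0$ implies $X\ge0$.

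### 4.3 Necessity of the isometry conditions

Let $U$ be isometric. Taking $m=0$ and $t=0$ in (13) gives
$$\|d\|^2\|x\|^2=2\operatorname{Re}\langle x,z\rangle+\|y\|^2.$$
So $V$ preserves the norm of each vector $(g,\,Z^{0d}(V)g\otimes d)$, with $g\in\mathfrak h$ and $d\in\mathbb B$. These vectors are total: $d=0$ gives all $(g,0)$, and each $Z^{0d}(V)$ has dense range. They lie in the closed subspace $\ker(1-V^*V)$, so $V$ is isometric.

Now take $d=0$, and define
$$X_m=\int_0^\infty e^{-t}\,Y_t^*p_mY_t\,dt.$$
Then $X_0=1$, and $X_m\to0$ weakly by dominated convergence. Apply (13) with $x=Ag$, $z=\frac x2-g$ and $y=Cg$. Multiply by $e^{-t}$ and integrate by parts. For $m\ge1$ we have $p_mY_0=0$, and the result is
$$A^*X_m+X_mA=C^*(X_{m-1}\otimes1)C .$$

Let $X\ge0$ solve the equation in (N), scaled so that $X\le1=X_0$. If $X\le X_{m-1}$, then
$$A^*(X_m-X)+(X_m-X)A=C^*\big((X_{m-1}-X)\otimes1\big)C\ge0,$$
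so $X\le X_m$ by (14). By induction $X\le X_m$ for all $m$. Hence $X=0$.

### 4.4 Sufficiency

Let $V$ be isometric and satisfy (N). For $d\in\mathbb B$, define
$$X^d=\int_0^\infty e^{-t}\big(e^{t\|d\|^2}-Y_t^*Y_t\big)\,dt\ \ge0 .$$
Given $g\in\mathfrak h$, put $x=Z^{0d}(V)g$, $z=\frac x2-g$ and $y=Cg+D(x\otimes d)$. Then $S(x,x\otimes d)=(z,y)$. Equality in (3) gives
$$\frac d{dt}\,e^{t\|d\|^2}\|x\|^2=e^{t\|d\|^2}\big(2\operatorname{Re}\langle x,z\rangle+\|y\|^2\big).$$
Subtract (13) with $m=0$, multiply by $e^{-t}$, and integrate by parts. We obtain
$$\langle x,X^dx\rangle=2\operatorname{Re}\langle x,X^dz\rangle+\langle y,(X^d\otimes1)y\rangle,$$
that is,
$$2\operatorname{Re}\langle x,X^dg\rangle=\langle y,(X^d\otimes1)y\rangle.\tag{15}$$

Take $d=\varepsilon a$, with $\|a\|=1$ and $0\le\varepsilon<\frac12$. Let $\eta_j(t)$ be the $j$-particle component of $e(a_{[0,t)})$, so that $\|\eta_j(t)\|^2=t^j/j!$. Then
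$$X^{\varepsilon a}=\frac1{1-\varepsilon^2}-\sum_{i,j\ge0}\varepsilon^{i+j}\int_0^\infty e^{-t}E^{\eta_i(t)}U_t^*U_tE_{\eta_j(t)}\,dt .$$
Each integral has norm at most $1$, by the Cauchy–Schwarz inequality. So $X^{\varepsilon a}$ is a norm-convergent power series in $\varepsilon$.

Suppose this series is not zero, and let $\varepsilon^\ell X$ be its first nonzero term. Then $X=\lim_{\varepsilon\downarrow0}\varepsilon^{-\ell}X^{\varepsilon a}\ge0$. As $\varepsilon\downarrow0$ we have $x\to Ag$ and $y\to Cg$. Dividing (15) by $\varepsilon^\ell$ and passing to the limit gives $A^*X+XA=C^*(X\otimes1)C$. This contradicts (N).

Hence $X^d=0$ for all $d\in\mathbb B$. The integrand defining $X^d$ is positive and weakly continuous, so it vanishes. Thus $U_t$ is isometric on $\mathfrak h\otimes e(d_{[0,t)})$ for every $t$.

Let $\gamma$ be a $\mathbb B$-valued step function, constant on the intervals $[t_j,t_{j+1})$ of a partition of $[0,t)$. Write $U_t$ as the ordered product of the factors $\sigma_{t_j}(U_{t_{j+1}-t_j})$, and apply them to $v\otimes e(\gamma)$ from right to left. When the $j$th factor acts, $\mathcal F_{[t_j,t_{j+1})}$ still carries its original exponential vector, so the norm is preserved. Thus $\ker(1-U_t^*U_t)$ contains a total set, and $U$ is isometric.

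### 4.5 Unitarity

Since $\Theta_{dc}^*=\Theta_{cd}$, formula (4) gives $Z^{dc}(V)^*=Z^{cd}(V^*)$. So the dual cocycle has cogenerator $V^*$. A cocycle is unitary exactly when it and its dual are isometric. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

**Part 1.** If $W^n\to U$, Lemma 3(i) gives condition (i) of Lemma 2, and hence its condition (ii). Conversely, under condition (ii), Lemmas 2 and 3(ii) produce $U$. In both cases Lemma 2 and (7) identify the weak limit of $V_n$ as the cogenerator of $U$. Since $U$ is strongly continuous, convergence along all sequences $t_n\to t$ gives local uniformity.

**Part 2.** By Theorem A, $V$ is isometric, so (a) and (b) are equivalent.

Assume (b). By Lemmas 2 and 3(ii), $W^n_{t_n}\to U_t$ weakly whenever $t_n\to t$. Since $U_t$ is isometric, the convergence is strong, and (e) follows. If $U$ is unitary, the same argument applies to the adjoints and gives (f).

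Each of (e) and (f) implies (d). Condition (d) implies strong convergence for each $t$, hence $W^n\to U$, and hence (a) by Part 1.

It remains to treat (c). Let $S(x,u)=(z,y)$ and $g=\frac x2-z$. Under (b), $(x_n,y_n):=Q_n(g,u)\to(x,y)$, and
$$S_n(x_n,u)=(\tfrac{x_n}2-g,\ y_n)\to(z,y).$$
So (c) holds. Conversely, under (c), formula (2) and the bound $\|V_n\|\le1$ give $V_n(g,u)\to V(g,u)$ for all $(x,u)$ in the core. These vectors $(g,u)$ are dense, so (b) holds.

**Part 3.** This follows from Lemma 4, Theorem A and Part 1.

**Part 4.** Lemma 3 holds for a sequence of cocycles with the same proof. One replaces $e_n$ by $e$, replaces (12) by (9), and uses the semigroup version of the Trotter–Kato theorem. The rest is unchanged. ∎

For unitary walks we obtain a criterion that does not mention a limit model at all.

**Corollary C.** *Let $W^n$ be unitary walks on $\mathfrak h$ with $h_n\to0$. Both $W^n_t$ and $W^{n*}_t$ converge strongly, locally uniformly in $t$, if and only if $V_n$ converges weakly to an admissible unitary $V$ such that $V$ and $V^*$ satisfy* (N).

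*Proof.* By Theorems A and B, it suffices to show that such a limit $U_t$ is a cocycle. It is clearly adapted and unitary.

Since $W^n_t=1$ for $t<h_n$, local uniformity shows that $U$ is strongly continuous at $0$. Hence $R_n=W^n_{h_n}\to1$ strongly. Put $s_n=h_n\lfloor s/h_n\rfloor$ and $t_n=h_n\lfloor t/h_n\rfloor$. Then
$$W^n_{s+t}=W^n_s\,\sigma_{s_n}(W^n_t)\,\sigma_{s_n+t_n}(R_n)^{\epsilon_n},\qquad\epsilon_n\in\{0,1\}.$$
The map $(s,T)\mapsto\sigma_s(T)$ is jointly strongly continuous on bounded sets, since the unitary shift group implements it on the two-sided Fock space. Passing to the limit gives the cocycle identity. ∎

## 6. Applications

### 6.1 One core is enough

Suppose $U$ solves a Hudson–Parthasarathy equation with coefficients $K,L,M,N$ on a dense domain $\mathcal D$, as in [BvH, Condition 1]. In our normalisation, [BvH, Lemma 2] says that
$$\Gamma^{cd}v=(K+LE_d+E^cM+E^cNE_d)v\qquad(v\in\mathcal D).$$
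Comparison with (10) shows that $S$ extends the matrix $\left(\begin{smallmatrix}K&L\\ M&N\end{smallmatrix}\right)$ on the algebraic tensor product $\mathcal D\odot\hat{\mathsf k}$.

If $\mathcal D$ is a core for $\Gamma^{00}$, the vectors $((\frac12-K)x-Lu,\,u)$ are dense. So $\mathcal D\odot\hat{\mathsf k}$ is a core for $S$, and condition (c) can be checked directly on the coefficients. No core assumption on any other $\Gamma^{cd}$ is needed.

One can also dispense with the limit and with a common domain.

**Corollary D.** *Let $W^n$ be walks on $\mathfrak h$ with $h_n\to0$. Let $\mathcal D\subset\mathfrak h$ and $\mathcal E\subset\mathfrak h\otimes\mathsf k$ be dense subspaces. Suppose $S_n$ converges pointwise on $\mathcal D\oplus\mathcal E$ to $S^0=\left(\begin{smallmatrix}K&L\\ M&N\end{smallmatrix}\right)$, and that $(\frac12-K)\mathcal D$ is dense. Then $W^n\to U$ for a cocycle $U$ whose generator is the closure of $S^0$.*

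*Proof.* By (2), the contractions $V_n$ converge on the dense set of vectors $((\frac12-K)x-Lu,\,u)$. So they converge strongly to some $V$. We have $\operatorname{Ran}A\supset\mathcal D$, so $V$ is admissible. Its generator extends $S^0$ and has $\mathcal D\oplus\mathcal E$ as a core. Apply Part 1 of Theorem B. ∎

### 6.2 Repeated interactions with an arbitrary closed coupling

Let $H$ be self-adjoint on $\mathfrak h$. Let $M$ be closed and densely defined from $\mathfrak h$ to $\mathfrak h\otimes\mathsf k$, and let $N$ be unitary on $\mathfrak h\otimes\mathsf k$. Put
$$K=iH-\tfrac12M^*M\quad\text{on}\quad\mathcal D=\operatorname{Dom}H\cap\operatorname{Dom}M^*M.$$
Assume that $\mathcal D$ and $(\frac12-K)\mathcal D$ are dense. This is the hypothesis of Trotter's classical product formula, and it is automatic when $H$ is bounded.

Consider the unitary steps
$$G_h=(e^{ihH}\otimes1)\,e^{\sqrt h\,\Xi}\begin{pmatrix}1&0\\0&N\end{pmatrix},\qquad\Xi=\begin{pmatrix}0&-M^*\\ M&0\end{pmatrix},$$
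embedded as in Lemma 4.

**Corollary E.** *As $h\to0$, these walks converge to a cocycle. The convergence is strong if and only if no nonzero bounded $X\ge0$ satisfies*
$$\langle x,Xx\rangle=2\operatorname{Re}\langle x,XKx\rangle+\langle Mx,(X\otimes1)Mx\rangle\qquad(x\in\mathcal D).$$

*Proof.* The operator $\Xi$ is skew-adjoint. For $x\in\mathcal D$ and $u\in\mathcal E:=N^*\operatorname{Dom}M^*$, we have $(x,0)\in\operatorname{Dom}\Xi^2$ and $(0,Nu)\in\operatorname{Dom}\Xi$. Taylor's formula gives
$$G_h(x,\sqrt h\,u)=\big(x+h(Kx-M^*Nu)+o(h),\ \sqrt h\,(Mx+Nu)+o(\sqrt h)\big).$$
So Corollary D applies, with $z=Kx-M^*Nu$ and $y=Mx+Nu$. Equality holds in (3) on this core, so $V$ is isometric.

The walks are unitary, so they converge strongly exactly when the limit is isometric. By Theorem A this is equivalent to (N). Evaluating the equation in (N) on the dense set of vectors $g=(\frac12-K)x$ gives the stated condition. ∎

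### 6.3 A unitary limit outside the previously classified classes

Let $\mathsf k=\mathbb C$ and $\mathfrak h=L^2([0,1]^{\mathbb N})$. Identify $\mathfrak h$ with $L^2([0,1];\mathfrak h)$ by splitting off the first coordinate. Define
$$S(x,x(0))=(-x',\,x(1)),\qquad x\in H^1([0,1];\mathfrak h).$$
Integration by parts gives equality in (3). The equation $\frac x2+x'=g$ is uniquely solvable with $x(0)$ prescribed, and $\frac x2-x'=g'$ is uniquely solvable with $x(1)$ prescribed. So (2) defines an admissible unitary $V$.

The semigroup $P^{00}$ is the nilpotent right shift on $[0,1]$. For $x=Ag$ we have $CP^{00}_tg=x(1-t)$ when $t\le1$, and $CP^{00}_tg=0$ afterwards. If $X\ge0$ solves the equation in (N), then (14) gives
$$\langle x,Xx\rangle=\int_0^1e^{-(1-s)}\langle x(s),Xx(s)\rangle\,ds.$$
This extends to all $x\in\mathfrak h$ by density. Iterating $m$ times shows that $X$ is dominated by multiplication by
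$$\|X\|\exp\Big(-\sum_{j\le m}(1-s_j)\Big).$$
This function tends to zero almost everywhere, so $X=0$. The reflection $s_j\mapsto1-s_j$ of all coordinates conjugates $V$ into $V^*$, so $V^*$ satisfies (N) too.

By Theorem A, $V$ is the cogenerator of a unitary cocycle. By Theorem B, this cocycle is a locally uniform strong limit of unitary qubit-chain walks. However, (10) gives
$$\operatorname{Dom}\Gamma^{0d}=\{x\in H^1:x(0)=d\,x\},$$
so $\operatorname{Dom}\Gamma^{00}\cap\operatorname{Dom}\Gamma^{0d}=\{0\}$ for $0\ne d\in\mathbb B$. By [BvH, Lemma 2], the cocycle solves no Hudson–Parthasarathy equation of the kind considered there. Its vacuum semigroup is nilpotent, so it is not in the holomorphic class either.
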